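\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of the free dual Lukacs theorem]{A short proof of the dual Lukacs regression theorem for free variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L54. Secondary: 62E10.}
\keywords{Lukacs characterization, conditional moments, freeness, $S$-transform, free-Poisson distribution, free-binomial distribution}

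\begin{document}

\begin{abstract}
Let $\U$ and $\V$ be free and let $\X=\V^{1/2}\U\V^{1/2}$. Szpojankowski and Weso\l owski proved that if the first two conditional moments of $\V-\X$ given $\X$ are constant, then, apart from degenerate cases, $\V$ is free-Poisson and $\U$ is free-binomial. We derive this theorem directly from the definition of freeness and a geometric series. Tested against one suitably normalized resolvent of $\X$, the two conditions become two linear equations, from which the $S$-transforms of $\U$ and $\V$ are read off.
\end{abstract}

\maketitle

\section{Introduction}

Many classical characterizations of probability laws by independence, or by constancy of regressions, remain true in free probability. Their free proofs tend to be longer, because mixed moments of free variables are harder to compute. This paper deals with one such characterization, for which almost all of the computation can be avoided.

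Lukacs \cite{Lukacs} showed that independent, positive, non-degenerate random variables $X$ and $Y$ are gamma distributed as soon as $U=X/(X+Y)$ and $V=X+Y$ are independent. In the dual scheme of Bobecka and Weso\l owski \cite{BW} one starts from independent $U$ and $V$ and assumes only that $Y=(1-U)V$ has constant conditional mean and variance given $X=UV$. Then $U$ is a beta and $V$ is a gamma variable.

In free probability these two laws are replaced by the free-binomial and free-Poisson laws. For the direct scheme see Bo\.zejko and Bryc \cite{BB}, Szpojankowski \cite{Sz} and the recent paper \cite{EHH}. The free dual theorem, which concerns
\begin{equation}\label{XY}
\X=\V^{1/2}\,\U\,\V^{1/2}\qquad\mbox{and}\qquad \Y=\V-\X=\V^{1/2}(\I-\U)\V^{1/2},
\end{equation}
is the main result of Szpojankowski and Weso\l owski \cite[Th.~4.1]{SW}. They expand three sequences of mixed moments in free cumulants and solve a nonlinear system for the generating functions. The law of $\U$ is then found from the multiplicativity of the $S$-transform.

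The simplest earlier proof we know of is due to Ejsmont, Franz and Szpojankowski \cite{EFS}. It replaces the cumulant expansions by Biane's subordination theorem \cite{Biane}. The subordination function is eliminated, which leaves quadratic equations for the moment transforms of $\V$ and $\X$, and the law of $\U$ is recovered from their solutions. That approach also covers unbounded variables, which we do not consider. It was combined with Boolean cumulants in \cite{SW2} to treat regressions of negative orders.

The proof below does not rely on cumulants, on the subordination theorem or on the multiplicativity of the $S$-transform, and it involves no nonlinear elimination. We take $u=1/S_\U(z)$ and $v=1/S_\V(z)$ as the unknowns, normalize a resolvent of $\X$ by these numbers, and pair it with $\Y$ and $\Y\V$ rather than with $\Y$ and $\Y^2$. If $c_1$ and $c_2$ are the two conditional moments, the assumptions then read
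$$
v-uv=c_1\qquad\mbox{and}\qquad c_1\,(v-\varphi(\V))=(c_2-c_1^2)\,z .
$$
These equations are linear in $v$ and $uv$, and they give both laws at once.

Three ingredients come from earlier work. Testing the regression conditions against a resolvent of $\X$ is the starting point of \cite{EFS}. Factorizing the resolvent of a product through centered elements is Haagerup's device \cite{Haagerup} for proving Voiculescu's product formula \cite{Voiculescu}; Lemma \ref{factor}, which we prove in this way, is a local form of subordination (compare \cite{Biane,LS}). Finally, the use of $u$ and $v$ corresponds to the parametrization of Cauchy--Stieltjes kernel families by the mean, see \cite{Bryc,HF}. Our contribution is the reduction of the regression problem to the two equations above.

Section 2 fixes the notation, Section 3 computes four traces, and Section 4 deduces the theorem from them.

\section{Preliminaries}

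Throughout, $(\cA,\varphi)$ is a $W^*$-probability space, that is, a von Neumann algebra with a faithful normal tracial state; see \cite{NS} for background. The distribution of a self-adjoint $\W\in\cA$ is the compactly supported probability measure with moments $\varphi(\W^n)$. By faithfulness its support is the spectrum of $\W$. We write $\cA_\W$ for the unital $C^*$-algebra generated by $\W$, and we call an element centered if $\varphi$ vanishes on it.

Self-adjoint variables $\U$ and $\V$ are free if $\varphi$ vanishes on every non-empty product of centered elements taken alternately from $\cA_\U$ and $\cA_\V$. (By norm continuity it is enough to require this of polynomials in $\U$ and in $\V$.)

The conditional expectation onto the von Neumann algebra generated by a self-adjoint $\X$ and $\I$ is denoted by $\varphi(\cdot\,|\X)$. We need only that
\begin{equation}\label{ce}
\varphi(\W|\X)=c\,\I\qquad\Longleftrightarrow\qquad \varphi(\bH\,\W)=c\,\varphi(\bH)\quad\mbox{for all }\bH\in\cA_\X .
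\end{equation}

Let $\W$ be self-adjoint with $\varphi(\W)\ne0$. Then $M_\W(t)=\varphi\left((\I-t\W)^{-1}\right)-1$ is invertible near zero, and the $S$-transform of $\W$ is defined for small $z$ by $M_\W\left(\frac{z}{1+z}S_\W(z)\right)=z$. Equivalently,
\begin{equation}\label{Sdef}
\varphi\left(\left[(1+z)\I-zS_\W(z)\W\right]^{-1}\right)=1 .
\end{equation}
The function $S_\W$ is analytic near zero and $S_\W(0)=1/\varphi(\W)$. It determines $M_\W$, hence the distribution of $\W$.

For $\lambda,\alpha>0$ the free-Poisson distribution is
$$
\nu(\lambda,\alpha)=(1-\lambda)_+\,\delta_0+\frac{\sqrt{(x-a_-)(a_+-x)}}{2\pi\alpha x}\,{\bf 1}_{(a_-,a_+)}(x)\,dx,
$$
where $a_\pm=\alpha(1\pm\sqrt\lambda)^2$. Its support avoids zero exactly when $\lambda>1$. For $\sigma,\theta>0$ with $\lambda=\sigma+\theta>1$ the free-binomial distribution is
$$
\beta(\sigma,\theta)=(1-\sigma)_+\,\delta_0+(1-\theta)_+\,\delta_1+\frac{\lambda\sqrt{(x-x_-)(x_+-x)}}{2\pi x(1-x)}\,{\bf 1}_{(x_-,x_+)}(x)\,dx,
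$$
where $x_\pm=\lambda^{-2}\big(\sqrt{\sigma(\lambda-1)}\pm\sqrt\theta\big)^2$. The $S$-transforms of these laws are well known (see e.g. \cite[Sect.~2.3]{SW2}):
\begin{equation}\label{laws}
\frac1{S_{\nu(\lambda,\alpha)}(z)}=\alpha(\lambda+z)\qquad\mbox{and}\qquad \frac1{S_{\beta(\sigma,\theta)}(z)}=\frac{\sigma+z}{\sigma+\theta+z}.
\end{equation}
They merely restate the usual equations for the Cauchy transforms $G=G(w)$ of the two laws,
\begin{gather*}
\alpha wG^2-[w+\alpha(1-\lambda)]\,G+1=0,\\
w(1-w)G^2-[(\lambda-2)w+1-\sigma]\,G+\lambda-1=0 .
\end{gather*}
Indeed, for large $w$ put $z=M(1/w)=wG-1$. Then $G=zS(z)$, and the equations become $\alpha(\lambda+z)G=z$ and $(\sigma+z)G=z(\lambda+z)$.

\section{Resolvents of products of free variables}

In this section $\U$ and $\V$ are free self-adjoint variables, $\varphi(\U)\neq0$, $\V$ is positive and invertible, and $\X$, $\Y$ are given by \eqref{XY}. For a sufficiently small $z\ne0$ set
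$$
u=1/S_\U(z),\qquad v=1/S_\V(z),
$$
and
\begin{align*}
\bP&=\left[(1+z)\I-\tfrac{z}{u}\,\U\right]^{-1}, & \bQ&=\left[(1+z)\I-\tfrac{z}{v}\,\V\right]^{-1},\\
\bL&=\left[(1+z)\I-\tfrac{z}{uv}\,\U\V\right]^{-1}, & \bK&=\left[(1+z)\I-\tfrac{z}{uv}\,\X\right]^{-1}.
\end{align*}
As $z\to0$, the numbers $u$ and $v$ tend to the non-zero limits $\varphi(\U)$ and $\varphi(\V)$. So the four inverses exist and tend to $\I$ in norm. Note that $\bP\in\cA_\U$, $\bQ\in\cA_\V$ and $\bK\in\cA_\X$.

By \eqref{Sdef} we have $\varphi(\bP)=\varphi(\bQ)=1$. Applying $\varphi$ to $(1+z)\bP-\frac zu\bP\U=\I$, to $(1+z)\bQ-\frac zv\V\bQ=\I$, and to the last identity multiplied by $\V$, we get
\begin{equation}\label{mom}
\varphi(\bP\U)=u,\qquad \varphi(\V\bQ)=v,\qquad \varphi(\V^2\bQ)=v\left(v+\frac{v-\varphi(\V)}{z}\right).
\end{equation}

\begin{lemma}\label{factor}
For all $\bF\in\cA_\V$ and $\bH\in\cA_\U$,
$$
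\varphi(\bF\,\bL\,\bH)=\varphi(\bF\bQ)\,\varphi(\bP\bH).
$$
\end{lemma}

\begin{proof}
By \eqref{mom} the elements $\bA=\bP(\U/u-\I)\in\cA_\U$ and $\bB=(\V/v-\I)\bQ\in\cA_\V$ are centered. The identity
$$
1+z-zab=(1+z-za)(1+z-zb)-z(1+z)(a-1)(b-1)
$$
holds for non-commuting $a$ and $b$. With $a=\U/u$ and $b=\V/v$ it says that $\bL^{-1}=\bP^{-1}\left[\I-z(1+z)\bA\bB\right]\bQ^{-1}$. Since $\bA$ and $\bB$ stay bounded as $z\to0$, for small $z$ we have the norm convergent expansion
$$
\bF\,\bL\,\bH=\sum_{n=0}^\infty z^n(1+z)^n\,(\bF\bQ)\,(\bA\bB)^n\,(\bP\bH).
$$
Write each of $\bF\bQ\in\cA_\V$ and $\bP\bH\in\cA_\U$ as a scalar plus a centered element, and multiply out. The term $n=0$ contributes the scalar $\varphi(\bF\bQ)\varphi(\bP\bH)$. Every other resulting term is a multiple of a non-empty alternating product of centered elements, so its trace is zero.
\end{proof}

\begin{corollary}\label{four}
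We have $\varphi(\bK)=1$, $\varphi(\bK\X)=uv$ and
$$
\varphi(\bK\Y)=(1-u)v,\qquad \varphi(\bK\Y\V)=(1-u)v\left(v+\frac{v-\varphi(\V)}{z}\right).
$$
\end{corollary}

\begin{proof}
Since $\X=\V^{1/2}(\U\V)\V^{-1/2}$, also $\bK=\V^{1/2}\,\bL\,\V^{-1/2}$. By traciality the four left-hand sides are equal, in this order, to
$$
\varphi(\bL),\qquad \varphi(\V\bL\U),\qquad \varphi(\V\bL(\I-\U)),\qquad \varphi(\V^2\bL(\I-\U)).
$$
Now use Lemma \ref{factor} and \eqref{mom}.
\end{proof}

\section{Dual Lukacs regressions of orders one and two}

We can now prove Th.~4.1 of \cite{SW}. Non-degeneracy of $\U$ is tacit there and explicit in \cite{EFS}. Assuming it loses nothing, because the conclusion cannot hold for a scalar $\U$. Nor can it be omitted, because for $\U=0$ every $\V$ satisfies the regression conditions.

\begin{theorem}\label{main}
Let $\U$ and $\V$ be free self-adjoint variables in a $W^*$-probability space. Suppose that the distribution of $\V$ has compact support in $(0,\infty)$, and that the distribution of $\U$ is supported in $[0,1]$ and is not a point mass. If the variables $\X$ and $\Y$ of \eqref{XY} satisfy
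\begin{equation}\label{reg}
\varphi(\Y|\X)=c_1\,\I\qquad\mbox{and}\qquad\varphi(\Y^2|\X)=c_2\,\I
\end{equation}
with real constants $c_1$, $c_2$, then the numbers
$$
\alpha=\frac{c_2-c_1^2}{c_1},\qquad \theta=\frac{c_1^2}{c_2-c_1^2},\qquad \sigma=\frac{\varphi(\U)\varphi(\V)}{\alpha}
$$
are well defined and positive, and $\lambda=\sigma+\theta>1$. Moreover, $\V$ has the free-Poisson distribution $\nu(\lambda,\alpha)$ and $\U$ has the free-binomial distribution $\beta(\sigma,\theta)$.
\end{theorem}

\begin{proof}
We first check the constants. The variable $\V$ is positive and invertible and $0<\varphi(\U)<1$, so $c_1=\varphi(\Y)=\varphi(\V)(1-\varphi(\U))>0$. Next, $c_2-c_1^2=\varphi((\Y-c_1\I)^2)\geq0$. Equality would give $\Y=c_1\I$, hence $\U=\I-c_1\V^{-1}\in\cA_\V$. Freeness would then give $\varphi((\U-\varphi(\U)\I)^2)=0$, which is excluded. Thus $\alpha,\theta,\sigma>0$, and $\alpha\theta=c_1$, $\alpha\lambda=\varphi(\V)$.

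Take $z$, $u$, $v$ and $\bK$ as in Section 3. Both $\bK$ and $\X\bK$ belong to $\cA_\X$. Therefore \eqref{reg}, \eqref{ce}, traciality and $\V=\Y+\X$ yield
$$
\varphi(\bK\Y)=c_1\varphi(\bK),\qquad
\varphi(\bK\Y\V)=\varphi(\bK\Y^2)+\varphi(\X\bK\Y)=c_2\varphi(\bK)+c_1\varphi(\bK\X).
$$
By Corollary \ref{four} the first of these equations is
\begin{equation}\label{first}
(1-u)v=c_1,
\end{equation}
and then the second one is
$$
c_1\left(v+\frac{v-\varphi(\V)}{z}\right)=c_2+c_1uv=c_2+c_1(v-c_1).
$$
The terms $c_1v$ cancel, leaving $v=\varphi(\V)+\alpha z$. Together with \eqref{first} this gives, for all small $z\neq 0$,
$$
\frac1{S_\V(z)}=v=\alpha(\lambda+z),\qquad \frac1{S_\U(z)}=1-\frac{c_1}{v}=\frac{\sigma+z}{\sigma+\theta+z}.
$$
By \eqref{laws}, $\V$ has the distribution $\nu(\lambda,\alpha)$. Its support avoids zero, so $\lambda>1$. Hence $\beta(\sigma,\theta)$ is defined, and by \eqref{laws} it is the distribution of $\U$.
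\end{proof}

The same four traces give the converse statement, which in \cite[Cor.~3.3]{SW} was obtained through Wishart matrices.

\begin{corollary}
Let $\alpha,\sigma,\theta>0$ and $\sigma+\theta>1$. If $\U$ and $\V$ are free with distributions $\beta(\sigma,\theta)$ and $\nu(\sigma+\theta,\alpha)$, then \eqref{reg} holds with $c_1=\theta\alpha$ and $c_2=\theta(\theta+1)\alpha^2$.
\end{corollary}

\begin{proof}
The element $\bK$ is a non-zero multiple of $(\I-t\X)^{-1}$, where $t=z/((1+z)uv)$ takes all sufficiently small non-zero values. Expanding in powers of $t$, we see that if $\varphi(\bK\W)=c\,\varphi(\bK)$ for all small $z\ne0$, then $\varphi(\X^n\W)=c\,\varphi(\X^n)$ for all $n\geq0$, that is, $\varphi(\W|\X)=c\,\I$.

By \eqref{laws} we have $(1-u)v=c_1$ and $v=\varphi(\V)+\alpha z$. So Corollary \ref{four} gives $\varphi(\bK\Y)=c_1\varphi(\bK)$, which proves the first condition in \eqref{reg}. Using it, we obtain
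$$
\varphi(\bK\Y^2)=\varphi(\bK\Y\V)-\varphi(\X\bK\Y)=c_1(v+\alpha)-c_1uv=c_1(c_1+\alpha)=c_2\,\varphi(\bK),
$$
which proves the second.
\end{proof}

\end{document}
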